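\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Nor}{Nor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title[Strong solidity by counting walls]{Strong solidity for right-angled Coxeter groups by counting walls}
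\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Borst and Caspers that a finitely generated right-angled Coxeter group $W$ has a strongly solid von Neumann algebra unless it contains $\ZZ\times\FF_2$. By the pigeonhole principle, every large finite set of walls then has an amenable stabilizer. This is enough to run the original argument of Ozawa and Popa for free groups.
\end{abstract}

\maketitle

A finite von Neumann algebra is strongly solid if the normalizer of each diffuse amenable subalgebra generates an amenable algebra. Ozawa and Popa \cite{OP} discovered this property in the free group factors, and Chifan and Sinclair \cite{CS} established it for the factors of icc hyperbolic groups. It fails for $\cL(G)$ whenever $G$ contains $\ZZ\times\FF_2$. Borst and Caspers \cite{BC} showed that for right-angled Coxeter groups nothing else can go wrong.

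\begin{theoremx}[Borst--Caspers]\label{Thm=A}
The von Neumann algebra $\cL(W)$ of a finitely generated right-angled Coxeter group $W$ is strongly solid if and only if $W$ has no subgroup isomorphic to $\ZZ\times\FF_2$.
\end{theoremx}

We give a new proof of this theorem in its sharper form, which also characterizes strong solidity by two forbidden subgraphs (Theorem \ref{Thm=Equivalence}).

The proof in \cite{BC} is an induction on the defining graph. It applies Vaes' theorem on normalizers in amalgamated free products \cite{Vaes} at every vertex, and it needs further results on intertwining and relative amenability to combine the outcomes. The simplest earlier proof that we know is due to Blufstein, Goldman and Oyakawa \cite{BGO}, and covers all finitely generated Coxeter groups. It chains three substantial theorems: Caprace's characterization of relative hyperbolicity for Coxeter groups \cite{Caprace}, bi-exactness of groups that are hyperbolic relative to amenable subgroups \cite{Ozawa,Oyakawa}, and strong solidity for weakly amenable bi-exact groups \cite{CSU,PV}. Bi-exactness is also the route taken in \cite{KY} for graph products of finite dimensional algebras.

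\vspace{0.3cm}

Our proof uses none of these theorems, and it has no induction or case analysis. Apart from standard facts on amenability, we quote only the complete metric approximation property of $W$ \cite{Valette} and the weak compactness theorem of \cite{OP}. Both apply to every right-angled Coxeter group, strongly solid or not. A form of weak compactness also underlies the results quoted in the two earlier proofs.

The idea is as follows. If $W$ has $d$ generators, then its walls come in $d$ types. The stabilizer of one wall may be non-amenable, but the hypothesis forces the stabilizer of two walls of the same type to be amenable. Hence \emph{any finite set of more than $d$ walls has an amenable stabilizer} (Section \ref{Sect=Walls}). A reduced word for $g\in W$ crosses $|g|$ walls. Select each of them independently with a small fixed probability. If $g$ is long, then most likely more than $d$ walls are selected. Section \ref{Sect=Deformation} turns this random selection into a deformation of $\cL(W)$, and Section \ref{Sect=Main} deduces the theorem. Two closing remarks show that the method extends to all Coxeter groups, and that Section \ref{Sect=Walls} also gives bi-exactness in a few lines.

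Several ingredients are borrowed. The wall cocycle is classical \cite{BJS}. The deformation is a $\pm1$-valued version of the Gaussian deformation used by Sinclair \cite{Sinclair}. Discarding finitely many low degrees of a bimodule is an idea from Avsec's work on $q$-Gaussian algebras \cite{Avsec}. The argument of Section \ref{Sect=Main} follows the proof of \cite[Theorem 4.9]{OP}. Our contribution is the observation on sets of walls and its combination with these tools.

\section{Preliminaries}\label{Sect=Preliminaries}

\subsection{Amenability and weak compactness}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\overline M$ be its complex conjugate. Subalgebras are unital. A von Neumann subalgebra $P\subseteq M$ is \emph{amenable} if there is a conditional expectation of $B(L^2(M))$ onto $P$. We write $\Nor_M(A)$ for the group of unitaries $u\in M$ with $uAu^*=A$. The following is the usual hypertrace criterion; see \cite[Theorem 2.1]{OP}.

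\begin{lemma}\label{Lem=Hypertrace}
Let $\cG$ be a group of unitaries in $M$. Suppose that $\omega$ is a state on $B(L^2(M))$ with $\omega|_M=\tau$ and $\omega(u^*Tu)=\omega(T)$ for all $u\in\cG$ and all $T$. Then $P=\cG''$ is amenable.
\end{lemma}

\begin{proof}
We have $\omega(xT)=\omega(Tx)$ for $x$ in the span of $\cG$. Both sides are bounded by $\|x\|_2\|T\|$ by Cauchy--Schwarz, so the equality holds for all $x\in P$. For $T\geq0$ and $x\in P_+$ it gives $0\leq\omega(xT)=\omega(x^{1/2}Tx^{1/2})\leq\|T\|\tau(x)$. Hence the formula $\tau(xE(T))=\omega(xT)$, $x\in P$, defines a conditional expectation $E$ onto $P$.
\end{proof}

Recall that $M$ has the \emph{complete metric approximation property} (CMAP) if its identity map is a pointwise $\|\cdot\|_2$-limit of normal finite rank complete contractions.

\begin{theorem}[Definition 3.1 and Theorem 3.5 of \cite{OP}]\label{Thm=WeakCompactness}
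Suppose that $M$ has the CMAP and that $A\subseteq M$ is an amenable von Neumann subalgebra. Then there is a net of unit vectors $\eta_n\in L^2(A\vt\overline A)_+$ such that:
\begin{enumerate}
\item[(i)] $\|(a\otimes\bar a)\eta_n-\eta_n\|_2\to0$ for every unitary $a\in A$;
\item[(ii)] $\|(u\otimes\bar u)\eta_n-\eta_n(u\otimes\bar u)\|_2\to0$ for every $u\in\Nor_M(A)$;
\item[(iii)] $\langle(a\otimes1)\eta_n,\eta_n\rangle=\tau(a)$ for every $a\in A$ and every $n$.
\end{enumerate}
\end{theorem}

\subsection{Graphs and Coxeter groups}
Fix a finite simple graph $\Gamma$ with $d$ vertices. Subgraphs are always induced, and we identify them with their vertex sets. The set $\Star(v)$ consists of $v$ and its neighbours. The graph $K_{2,3}$ has vertices $a_1,a_2,b_1,b_2,b_3$ and the six edges $a_ib_j$. Adding the edge $b_1b_2$ gives $K_{2,3}^+$. We consider the condition
\begin{equation}\label{Eqn=Condition}\tag{$*$}
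\text{neither $K_{2,3}$ nor $K_{2,3}^+$ is a subgraph of $\Gamma$.}
\end{equation}

The right-angled Coxeter group $W=W_\Gamma$ is generated by the vertices, with relations $v^2=e$ for all $v$, and $vw=wv$ for adjacent $v,w$. We write $|g|$ for the word length, and call a word \emph{reduced} if it has minimal length. For $\Lambda\subseteq\Gamma$, let $W_\Lambda$ be the subgroup generated by $\Lambda$. Sending the other generators to $e$ defines a retraction $\pi_\Lambda:W\to W_\Lambda$. Thus $W_\Lambda$ is the right-angled Coxeter group of $\Lambda$, and $\pi_\Lambda(W_{\Lambda'})=W_{\Lambda\cap\Lambda'}$.

From now on $M=\cL(W)$, with canonical unitaries $\lambda_g$. Valette \cite{Valette} proved that $W$ is weakly amenable with Cowling--Haagerup constant $1$. Equivalently, $M$ has the CMAP (see \cite[Section 2.4]{OP}).

\section{Stabilizers of sets of walls}\label{Sect=Walls}

For $v\in\Gamma$ put $C_v=W_{\Star(v)}$, a group in which $v$ is central. A \emph{wall of type $v$} is an element of $X_v=W/C_v$, and $h_v\in X_v$ denotes the trivial coset. The group $W$ acts on the disjoint union $X=\bigsqcup_{v\in\Gamma}X_v$. It therefore acts on the group $\cF$ of finite subsets of $X$, with symmetric difference $\sd$ as the group operation.

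\begin{lemma}\label{Lem=Cocycle}
There is a map $N:W\to\cF$ such that $N(v)=\{h_v\}$ for $v\in\Gamma$ and
\begin{equation}\label{Eqn=Cocycle}
N(gk)=N(g)\sd gN(k),\qquad g,k\in W.
\end{equation}
If $g=v_1\cdots v_\ell$ is reduced, then $N(g)$ consists of the $\ell$ distinct walls $v_1\cdots v_{i-1}h_{v_i}$, $1\leq i\leq\ell$. In particular $|N(g)|=|g|$.
\end{lemma}

\begin{proof}
Every vertex of $\Star(v)$ fixes $h_v$. So the elements $(\{h_v\},v)$ of $\cF\rtimes W$ satisfy the defining relations of $W$. They determine a homomorphism $g\mapsto(N(g),g)$, which gives \eqref{Eqn=Cocycle}. It remains to see that the listed walls are distinct. If the $i$-th and $j$-th coincide, with $i<j$, then $v_i=v_j$ and $v_i\cdots v_{j-1}\in C_{v_j}$. Hence $v_i\cdots v_j=v_j(v_i\cdots v_{j-1})=v_{i+1}\cdots v_{j-1}$, and the word is not reduced.
\end{proof}

The next lemma is the only place where the shape of the forbidden graphs matters.

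\begin{lemma}\label{Lem=Stars}
Assume \eqref{Eqn=Condition}. If $w\notin\Star(v)$, then $W_{\Star(v)\cap\Star(w)}$ is amenable.
\end{lemma}

\begin{proof}
The graph $\Lambda=\Star(v)\cap\Star(w)$ consists of the common neighbours of $v$ and $w$. If a vertex of $\Lambda$ were non-adjacent to two other vertices of $\Lambda$, these three would span $K_{2,3}$ or $K_{2,3}^+$ together with $v$ and $w$. So each generator of $W_\Lambda$ commutes with all others except at most one. Thus $W_\Lambda$ is a direct product of copies of $\ZZ_2$ and of the infinite dihedral group $D_\infty=\ZZ_2*\ZZ_2$.
\end{proof}

Intersections of conjugates of the groups $W_\Lambda$ are described in general in \cite[Proposition 3.4]{AM}. We need much less, and the map $N$ provides it.

\begin{proposition}\label{Prop=Stabilizer}
Assume \eqref{Eqn=Condition}.
\begin{enumerate}
\item The group fixing two distinct walls of the same type is amenable.
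\item The setwise stabilizer of any $F\in\cF$ with $|F|>d$ is amenable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After a translation the walls are $h_v$ and $gh_v$ with $g\notin C_v$, and the group is $H=C_v\cap gC_vg^{-1}$. A reduced word for $g$ contains a letter $w\notin\Star(v)$. The map $N_w=N(\cdot)\cap X_w$ satisfies \eqref{Eqn=Cocycle} and takes the value $\emptyset$ on $C_v$, while $N_w(g)\neq\emptyset$ by Lemma \ref{Lem=Cocycle}. For $k\in H$ we have $kg=gk'$ with $k,k'\in C_v$, so
\[
kN_w(g)=N_w(kg)=N_w(gk')=N_w(g).
\]
Thus $H$ permutes a non-empty finite set of walls of type $w$, and a finite index subgroup $H_0\subseteq H$ fixes one of them. This means that $H_0\subseteq yC_wy^{-1}$ for some $y\in W$. Applying the retraction $\pi=\pi_{\Star(v)}$, we get
\[
H_0=\pi(H_0)\subseteq\pi(y)\,W_{\Star(v)\cap\Star(w)}\,\pi(y)^{-1}.
\]
By Lemma \ref{Lem=Stars}, $H_0$ is amenable, and hence so is $H$.

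(2) Two walls in $F$ have the same type, and a finite index subgroup of the stabilizer of $F$ fixes both.
\end{proof}

\section{The wall deformation}\label{Sect=Deformation}

Let $D=L^\infty(\{\pm1\}^X)$, taken with respect to the uniform product measure, and let $z_h$, $h\in X$, be the coordinate functions. The products $z_F=\prod_{h\in F}z_h$, $F\in\cF$, form an orthonormal basis of $L^2(D)$. For $g\in W$ define a trace preserving automorphism of $D$ by
\[
\sigma_g(z_h)=\begin{cases}-z_{gh}&\text{if } gh\in N(g),\\ \phantom{-}z_{gh}&\text{otherwise.}\end{cases}
\]
By \eqref{Eqn=Cocycle}, $\sigma$ is an action of $W$. Let $\tM=D\rtimes_\sigma W\supseteq M$, with its canonical trace $\tau$. We have
\begin{equation}\label{Eqn=Decomposition}
L^2(\tM)=\bigoplus_{F\in\cF}L^2(M)z_F,\qquad \lambda_gz_F\lambda_g^*=\pm z_{gF}.
\end{equation}
Let $p$ be the orthogonal projection onto the sum of the terms with $|F|>d$. The first lemma pushes long words almost entirely into the range of $p$.

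\begin{lemma}\label{Lem=Deformation}
There are normal trace preserving $*$-homomorphisms $\alpha_t:M\to\tM$, $0<t<\pi/2$, such that:
\begin{enumerate}
\item $\lim_{t\to0}\|\alpha_t(x)-x\|_2=0$ for every $x\in M$;
\item for each $t$, the vectors $(1-p)\alpha_t(\lambda_g)\in L^2(\tM)$, $g\in W$, are pairwise orthogonal, and their norms tend to $0$ as $|g|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b(g)=\sum_{h\in N(g)}z_h$. In the sum $b(g)+\sigma_g(b(k))$ the walls in $N(g)\cap gN(k)$ cancel, so this sum equals $b(gk)$ by \eqref{Eqn=Cocycle}. Hence
\[
\alpha_t(\lambda_g)=\exp(itb(g))\lambda_g
\]
is a unitary representation of $W$ in $\tM$. Since $\tau(\alpha_t(\lambda_g))=\tau(\lambda_g)$, it extends to a normal trace preserving embedding of $M$. Statement (1) is clear for $x=\lambda_g$, and follows in general because each $\alpha_t$ is a $\|\cdot\|_2$-isometry.

For (2), use $\exp(itz_h)=\cos t+i(\sin t)z_h$ to expand
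\[
\alpha_t(\lambda_g)=\sum_{F\subseteq N(g)}(i\sin t)^{|F|}(\cos t)^{|g|-|F|}\,z_F\lambda_g.
\]
By \eqref{Eqn=Decomposition}, the projection $1-p$ keeps exactly the terms with $|F|\leq d$. The resulting vectors lie in the pairwise orthogonal spaces $L^2(D)\lambda_g$, and
\[
\|(1-p)\alpha_t(\lambda_g)\|_2^2=\sum_{j=0}^{d}\binom{|g|}{j}(\sin t)^{2j}(\cos t)^{2(|g|-j)}.
\]
This tends to $0$ as $|g|\to\infty$.
\end{proof}

The second lemma extends the left action of $M$ on the range of $p$ to all of $B(L^2(M))$. It is an explicit form of the standard fact that amenable stabilizers give weakly coarse bimodules.

\begin{lemma}\label{Lem=Extension}
Assume \eqref{Eqn=Condition}. There is a positive linear contraction $\Phi:B(L^2(M))\to B(L^2(\tM))$ such that $\Phi(1)=p$ and, for all $T\in B(L^2(M))$:
\begin{enumerate}
\item $\Phi(xTy)=x\Phi(T)y$ for $x,y\in M$ acting by left multiplication;
\item $\Phi(T)$ commutes with right multiplication by $M$.
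\end{enumerate}
\end{lemma}

\begin{proof}
In each $W$-orbit of sets $F\in\cF$ with $|F|>d$, pick one set. By Proposition \ref{Prop=Stabilizer} its stabilizer has a left invariant mean, which we regard as a mean on $W$. Translating it along the orbit gives means $m_F$ on $W$ with $m_{gF}=g\cdot m_F$ whenever $|F|>d$.

Let $\rho_g\xi=\xi\lambda_g^*$ be the right regular representation on $L^2(M)$. Put $T_F=0$ if $|F|\leq d$, and
\[
T_F=\int_W\rho_kT\rho_k^*\,dm_F(k)\qquad\text{if }|F|>d,
\]
where the mean is applied to each matrix coefficient. Define $\Phi(T)(\xi z_F)=(T_F\xi)z_F$ for $\xi\in L^2(M)$. Then $\Phi$ is a positive contraction with $\Phi(1)=p$, and (1) holds because $\rho$ commutes with $M$.

By \eqref{Eqn=Decomposition} we have $(\xi z_F)\lambda_g^*=\pm(\rho_g\xi)z_{gF}$, with a sign that does not depend on $\xi$. The relation $m_{gF}=g\cdot m_F$ gives $T_{gF}\rho_g=\rho_gT_F$. So $\Phi(T)$ commutes with right multiplication by each $\lambda_g^*$, which proves (2).
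\end{proof}

\section{Main theorem: the classification}\label{Sect=Main}

\begin{theorem}\label{Thm=Main}
If $\Gamma$ satisfies \eqref{Eqn=Condition}, then $M=\cL(W_\Gamma)$ is strongly solid.
\end{theorem}

\begin{proof}
Let $A\subseteq M$ be diffuse and amenable, and let $(\eta_n)$ be the net of Theorem \ref{Thm=WeakCompactness}. Fix $0<t<\pi/2$ and put
\[
\xi_n=(\alpha_t\otimes\id)(\eta_n)\in L^2(\tM\vt\overline M)_+.
\]
Property (iii) says that $(\id\otimes\tau)(\eta_n^2)=1$, so $(\id\otimes\tau)(\xi_n^2)=1$ as well. Therefore, for all $x\in\tM$,
\begin{equation}\label{Eqn=Marginal}
\langle(x\otimes1)\xi_n,\xi_n\rangle=\tau(x),\qquad
\|(x\otimes1)\xi_n\|_2=\|\xi_n(x\otimes1)\|_2=\|x\|_2.
\end{equation}

\vspace{0.2cm}
\noindent{\it Claim:} $\|((1-p)\otimes1)\xi_n\|_2\to0$.

\vspace{0.2cm}
\noindent{\it Proof of the claim.}
Let $q_g$ be the projection of $L^2(M)$ onto $\CC\lambda_g$. As $A$ is diffuse, it contains a unitary $a$ with $\tau(a^j)=0$ for all $j\neq0$. The vectors $a^j\lambda_g$, $j\in\ZZ$, are orthonormal, so the projections $a^jq_ga^{-j}$ are pairwise orthogonal. By (i), for each $j$,
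\[
\|(a^jq_ga^{-j}\otimes1)\eta_n\|_2=\|(q_g\otimes1)(a\otimes\bar a)^{-j}\eta_n\|_2=\|(q_g\otimes1)\eta_n\|_2+o(1).
\]
Summing the squares over $1\leq j\leq m$ gives $\limsup_n\|(q_g\otimes1)\eta_n\|_2^2\leq1/m$ for every $m$. So $\|(q_g\otimes1)\eta_n\|_2\to0$ for each $g$. By the orthogonality in Lemma \ref{Lem=Deformation}(2),
\[
\|((1-p)\otimes1)\xi_n\|_2^2=\sum_{g\in W}\|(1-p)\alpha_t(\lambda_g)\|_2^2\,\|(q_g\otimes1)\eta_n\|_2^2.
\]
The first factors vanish at infinity. The second factors sum to $1$, and each tends to $0$ with $n$. The claim follows.

\vspace{0.2cm}
\noindent{\it Remainder of the proof.}
Taking the limit along a cofinal ultrafilter, define a positive functional on $B(L^2(M))$ by
\[
\omega_t(T)=\lim_n\langle(\Phi(T)\otimes1)\xi_n,\xi_n\rangle.
\]
For $x\in M$ we have $\Phi(x)=xp$, so $\omega_t(x)=\tau(x)$ by the claim and \eqref{Eqn=Marginal}. In particular $\omega_t$ is a state.

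Let $u\in\Nor_M(A)$, and let $U$ be the unitary $\xi\mapsto(u\otimes\bar u)\xi(u\otimes\bar u)^*$ on $L^2(\tM)\otimes L^2(\overline M)$. Lemma \ref{Lem=Extension} gives
\[
U^*(\Phi(T)\otimes1)U=\Phi(u^*Tu)\otimes1.
\]
By (ii), $\xi_n$ asymptotically commutes with $\alpha_t(u)\otimes\bar u$. Replacing $\alpha_t(u)$ by $u$ on both sides and using \eqref{Eqn=Marginal}, we find
\[
\limsup_n\|U\xi_n-\xi_n\|_2\leq2\|\alpha_t(u)-u\|_2.
\]
Consequently,
\[
|\omega_t(u^*Tu)-\omega_t(T)|\leq4\|T\|\,\|\alpha_t(u)-u\|_2.
\]
Now let $\omega$ be a weak$^*$ cluster point of $\omega_t$ as $t\to0$. Then $\omega|_M=\tau$, and Lemma \ref{Lem=Deformation}(1) shows that $\omega(u^*Tu)=\omega(T)$ for all $u\in\Nor_M(A)$. By Lemma \ref{Lem=Hypertrace}, $\Nor_M(A)''$ is amenable.
\end{proof}

Adding the two easy implications, as in \cite{BC}, we obtain the full statement. It contains Theorem \ref{Thm=A}.

\begin{theorem}\label{Thm=Equivalence}
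For a finite simple graph $\Gamma$, the following conditions are equivalent:
\begin{enumerate}
\item $\cL(W_\Gamma)$ is strongly solid;
\item no subgroup of $W_\Gamma$ is isomorphic to $\ZZ\times\FF_2$;
\item neither $K_{2,3}$ nor $K_{2,3}^+$ is an induced subgraph of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2). If $\ZZ\times\FF_2\subseteq W_\Gamma$, then $A=\cL(\ZZ)$ is diffuse and amenable, and $\Nor_M(A)''$ contains the non-amenable algebra $\cL(\FF_2)$. Since amenability passes to subalgebras of finite von Neumann algebras, $\Nor_M(A)''$ is not amenable.

(2) implies (3). The groups of $K_{2,3}$ and $K_{2,3}^+$ are $D_\infty\times(G*\ZZ_2)$ with $G=D_\infty$ and $G=\ZZ_2\times\ZZ_2$, respectively. As $|G|\geq3$, the free product $G*\ZZ_2$ contains $\FF_2$. So both groups contain $\ZZ\times\FF_2$.

(3) implies (1). This is Theorem \ref{Thm=Main}.
\end{proof}

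\begin{remark}[All Coxeter groups]
The same proof recovers the dichotomy of \cite{BGO} for an arbitrary finitely generated Coxeter group $W$. The CMAP holds by \cite{NR,GH}. Let $X$ be the set of reflections, with $W$ acting by conjugation, and put $N(g)=\{r\in X:|rg|<|g|\}$. It is standard that \eqref{Eqn=Cocycle} holds and that $|N(g)|=|g|$ \cite[Chapter 1]{BB}.

Since $W$ is linear over $\RR$, Selberg's lemma gives a torsion-free subgroup of some finite index $d$. Among more than $d$ reflections, two distinct ones $r,r'$ lie in the same coset of this subgroup, so $rr'$ has infinite order. If $W$ does not contain $\ZZ\times\FF_2$, then the centralizer of $rr'$ does not contain $\FF_2$, and it is amenable by the Tits alternative. This proves Proposition \ref{Prop=Stabilizer}(2) for $W$. Section \ref{Sect=Deformation} and the proof of Theorem \ref{Thm=Main} use no other property of the group, so $\cL(W)$ is strongly solid.
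\end{remark}

\begin{remark}[Bi-exactness]
If one is willing to quote strong solidity for weakly amenable bi-exact groups \cite[Theorem 1.4]{PV}, as \cite{BGO} does, then the following lines replace Section \ref{Sect=Deformation} and the proof of Theorem \ref{Thm=Main}.

Assume \eqref{Eqn=Condition}, with $d\geq1$, and let $Y$ be the set of ordered pairs of distinct walls of the same type. By Proposition \ref{Prop=Stabilizer}(1), the representation of $W$ on $\ell^2(Y)$ is weakly contained in the regular representation. For $F\in\cF$ put $c(F)=|F|^{-1/2}\mathbf{1}_{Y\cap(F\times F)}$, with $c(\emptyset)=0$. Cauchy--Schwarz gives $\|c(F)\|^2\geq|F|/d-1$. Adding one wall to $F$ creates at most $2|F|$ new pairs, and so changes $c(F)$ by at most $\sqrt2+\frac12<2$ in norm. By Lemma \ref{Lem=Cocycle}, the map $g\mapsto c(N(g))$ is therefore proper and satisfies
\[
\|c(N(kgl))-k\cdot c(N(g))\|\leq2(|k|+|l|),\qquad k,g,l\in W.
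\]
An exact group with such a map is bi-exact \cite[Proposition 2.7]{PV}, and $W$ is exact by \cite{DJ}.
\end{remark}

\end{document}
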